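\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{{\hfill Q.E.D.}\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title[Canonical projections in any dimension and degree]{Canonical Projections of Irregular Varieties in Any Dimension and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

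\begin{document}
\maketitle

\section{Introduction}

The problem of describing canonical surfaces in $\PP^3$ by equations goes back to Enriques [1949]. For regular surfaces, Catanese [1984] showed that the canonical ring is the cokernel of a symmetric matrix of polynomials. If the projection is birational, the existence of the multiplication amounts to the equality of two ideals of minors, called the ring condition. Catanese [1985] carried this over to $n$-dimensional varieties with $\HH^i(\sO)=0$ for $0<i<n$.

Without this vanishing the canonical ring is not Cohen--Macaulay, and free modules must be replaced by vector bundles. Catanese and Schreyer [2002, Theorem 2.9] proved that base point free birational canonical projections of a surface to $\PP^3$ correspond to symmetric maps $(\sO\oplus E)^*(-5)\to\sO\oplus E$ which have irreducible determinant, satisfy the ring condition, and define a surface with rational double points. Here
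\begin{equation}\label{CS}
E=\sO(-2)^{K^2-q+p_g-9}\oplus\Omega^1(-1)^{q}\oplus(\Omega^2)^{p_g-4}.
\end{equation}
Canonaco [2006] extended this to birational projections of surfaces to weighted projective spaces, with a bundle whose multiplicities may depend on the projection. The first two problems left open by Catanese and Schreyer are the case of degree two with non-normal image, and the case of higher dimension.

This paper solves both problems. We prove a structure theorem in every dimension, for all weights and for projections of every degree, with no assumption on the irregularity or on the image.

Let $X$ be the canonical model of a complex variety of general type of dimension $n\ge2$, and let $R$ be its canonical ring. A \emph{good projection} is a choice of sections $y_j\in R_{w_j}$, $0\le j\le n+1$, of positive degrees and without common zeros. It makes $R$ a finite module over the weighted polynomial ring $A=\C[y_0,\dots,y_{n+1}]$, and it maps $X$ onto a hypersurface $Y=\{f=0\}$. Its \emph{degree} $d$ is the rank of $R$ over $A/(f)$. This is the degree of $X\to Y$ whenever the weights of the non-zero $y_j$ are coprime. A \emph{marking} is an element $z\in R_m$, $m\geq 1$, such that $1,z,\dots,z^{d-1}$ are linearly independent over $A/(f)$. Every $X$ has good projections, and every good projection has markings.

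Put $t=1+\sum w_j$ and $F^\dagger=\Hom_A(F,A(-t))$. Let $\Omega^i$ be the Koszul syzygy module which, for weights $1$, corresponds to $\Omega^i_{\PP^{n+1}}$.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it
A marked good projection of degree $d$ determines homomorphisms $\alpha:F^\dagger\to F$ and $Z:F(-m)\to F$, where $F=Ae\oplus E$ and
$$E=\bigoplus_{a=1}^{t-1}A(-a)^{b_a}\oplus\bigoplus_{i=1}^{n-1}\Omega^i(-1)^{h_i},\qquad h_i=h^{n-i}(\sO_X),$$
such that $R=\coker\alpha$, the element $e$ maps to $1$, and $Z$ induces multiplication by $z$. The $b_a$ depend only on the weights, the plurigenera and the $h_i$. Moreover:
\begin{itemize}
\item[(i)] $\alpha$ and $Z\alpha$ are symmetric;
\item[(ii)] $\det\alpha=f^d$ with $f$ irreducible, and $\beta=f\alpha^{-1}$ has no poles;
\item[(iii)] $(\alpha,Z)$ satisfies the ring condition, which determines the multiplication of $\coker\alpha$;
\item[(iv)] $\Proj(\coker\alpha)$ is well formed and has canonical singularities.
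\end{itemize}
Conversely, for arbitrary $b_a,h_i\ge0$ and $d,m\geq1$, every pair satisfying {\rm(i)--(iv)} arises in this way from a marked good projection of degree $d$ of a canonical model.

Two such pairs on $F$ define isomorphic marked projections if and only if $\alpha'=g\alpha g^\dagger$ and $Z'=gZg^{-1}+\alpha'\eta$, with $g$ an automorphism of $F$ and $\eta$ symmetric.}
\medskip

To state the ring condition, view $\beta$ as a bilinear form on $F$ and put
$$\beta_Z(a,b)=\big(\beta(a,b),\,\beta(Za,b),\dots,\beta(Z^{d-1}a,b)\big)\in (A/(f))^d.$$
The condition is that $\beta_Z(e,F)$ has rank $d$ and contains every $\beta_Z(a,b)$. For $d=1$ one takes $z=0$ and $Z=0$, and recovers the classical condition on minors. For $d>1$ the map $\alpha$ alone does not in general determine $X$ (Remark \ref{needZ}). Well-formedness is automatic if all weights are $1$, and in that case the $b_a$ are given by the closed formula \eqref{formula}.

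For surfaces with $p_g=4$, not mapping to a quadric, we recover the bundle \eqref{CS}. For $p_g\ge5$ we get a bundle of smaller rank, with no summand $\Omega^2$. In degree two we replace $Z$ by a condition on minors or by a cubic form (Theorem \ref{double}), without assuming $Y$ normal.

On ordinary projective space, the existence of \emph{some} symmetric locally free resolution of a symmetric sheaf is governed by Casnati and Catanese [1997] and Eisenbud, Popescu and Walter [2001, \S9]; see also Kuznetsov [2021]. Following Walter [1996], these authors use the correspondence of Horrocks [1964]. They keep the cohomology modules on one side of the middle and cut the middle one in half by degree. For $n\ge3$ the resulting bundle records multiplication maps $\HH^i(\sO_X)\otimes A_1\to\HH^i(K_X)$, so the construction does not provide a bundle fixed by numerical invariants. We borrow the idea of cutting by degree, but apply it to all the cohomology at once. This produces a self-dual complex whose higher cohomology consists of the vector spaces $\HH^i(K_X)$, and $\alpha$ is its middle differential. Beilinson's theorem is not needed, and the weights cause no extra difficulty.

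Symmetrization by averaging is taken from Catanese and Schreyer. The use of the bilinear form defined by the multiplication goes back to Catanese [1984]. Kleiman and Ulrich [1997] used it to obtain local symmetric presentations in any degree. The ring condition for $d=1$ is due to Catanese, and was developed by Mond and Pellikaan [1989] and de Jong and van Straten [1990]. Koszul syzygy modules also appear in the description of some particular canonical rings of threefolds by Bie, Du and Yu [2026, \S19.2].

Section 2 constructs $\alpha$, Section 3 treats the ring structure, Section 4 deals with degree two, and Section 5 works out dimensions two and three. As in the case of surfaces, the theorem does not decide for which invariants conditions (i)--(iv) can be fulfilled.

\bigskip
\begin{center} NOTATION \end{center}
\medskip

Modules are graded and finitely generated, and homomorphisms have degree $0$ unless stated otherwise. For complexes, ``degree'' refers to this grading and ``position'' to the cohomological index.

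We write $\mm=(y_0,\dots,y_{n+1})\subset A$, $k=A/\mm$ and $U=\Spec A\setminus\{\mm\}$. The Hilbert series of $M$ is $H_M(s)$.

$\Lambda_\bullet$ is the Koszul resolution of $k$, and $\Omega^i=\ker(\Lambda_i\to\Lambda_{i-1})\subset\mm\Lambda_i$ for $1\le i\le n$. This module is reflexive, and locally free on $U$. We have $\HH^{i+1}_\mm(\Omega^i)=k$, and $\HH^j_\mm(\Omega^i)=0$ for the other $j\le n+1$. The self-duality of $\Lambda_\bullet$ gives
\begin{equation}\label{koszul}
(\Omega^i)^\dagger=\coker(\Lambda_{i-1}^\dagger\to\Lambda_i^\dagger),\qquad \Omega^i(-1)^\dagger\cong\Omega^{n+1-i}.
\end{equation}

A \emph{standard} module is one of the form $F=L\oplus\bigoplus_{i=1}^{n-1}\Omega^i(-1)^{h_i}$ with $L$ free. A map $\alpha:F^\dagger\to F$ is \emph{symmetric} if $\alpha^\dagger=\alpha$, and \emph{minimal} if its block $L^\dagger\to L$ has entries in $\mm$. Determinants are computed on $U$; they are polynomials, defined up to a non-zero constant.

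$Q$ is obtained from $A$ by inverting all non-zero homogeneous elements. For a torsion module $M$ we have $\Ext^1(M,A(-t))=\Hom(M,(Q/A)(-t))$. A \emph{pairing of degree $m$} between $M$ and $M'$ is a homomorphism $M(-m)\otimes M'\to(Q/A)(-t)$. A \emph{form} on $M$ is a symmetric pairing of degree $0$ inducing an isomorphism $M\to\Ext^1(M,A(-t))$. A form on an algebra is \emph{balanced} if $\langle ab,c\rangle=\langle a,bc\rangle$.

A \emph{canonical model} is a normal projective variety $X$ with canonical singularities and ample $K_X$; its canonical ring is $R=\bigoplus_l\HH^0(X,\sO(lK_X))$. Marked projections are \emph{isomorphic} if there is an isomorphism of graded $A$-algebras between their canonical rings which preserves the markings.

For a graded ring $R$, we call $\Proj R$ \emph{well formed} if, outside a closed subset of codimension $\ge2$, the homogeneous localizations of $R$ contain a unit of degree one.

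\section{Symmetric presentations of canonical rings}

Call a torsion module $M$ \emph{admissible} if $\HH^0_\mm(M)=\HH^1_\mm(M)=0$ and if $\HH^j_\mm(M)$ is concentrated in degrees $0$ and $1$ for $2\le j\le n$.

\begin{lem}\label{canring}
For a good projection, the canonical ring $R$ is admissible, and $\dim\HH^{i+1}_\mm(R)_1=h^{n-i}(\sO_X)$ for $0<i<n$. It carries a balanced form, unique up to a constant.
\end{lem}

\Proof
We have $\HH^0_\mm(R)=\HH^1_\mm(R)=0$, and $\HH^{i+1}_\mm(R)_l=\HH^i(X,\sO(lK_X))$ for $i\ge1$. Since $X$ has canonical singularities, the sheaves $\sO(lK_X)$ are Cohen--Macaulay, and $\HH^i(\sO(lK_X))$ is dual to $\HH^{n-i}(\sO((1-l)K_X))$. By the Kawamata--Viehweg theorem, $\HH^i(\sO(lK_X))=0$ for $i>0$ and $l\ge2$. (See Koll\'ar and Mori [1998], 5.25, 5.71 and 2.70.) This proves the first assertion.

Local duality and the above duality for $i=n$ give an isomorphism of graded $R$-modules $R\cong\Ext^1(R,A(-t))$. If $\lambda:R\to(Q/A)(-t)$ is the image of $1$, then $\langle a,b\rangle=\lambda(ab)$ is a balanced form. Any balanced form is determined by the functional $\langle1,\cdot\rangle$, which lies in $R_0\lambda=\C\lambda$.
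\QED

\begin{lem}\label{coker}
Let $F$ be standard and let $\alpha:F^\dagger\to F$ be symmetric and injective. Then $M=\coker\alpha$ is admissible, $\dim\HH^{i+1}_\mm(M)_1=h_i$ for $0<i<n$, and
$$\langle a,b\rangle=(\alpha^{-1}a)(b)\bmod A$$
is a form on $M$. On $U$ the module $M$ is Cohen--Macaulay of codimension one.
\end{lem}

\Proof
Let $j\le n+1$. Then $\HH^j_\mm(F)$ lives in degree $1$ and vanishes for $j\le1$. By \eqref{koszul}, $\HH^j_\mm(F^\dagger)$ lives in degree $0$ and vanishes for $j\le2$. The long exact sequence gives the first two assertions. Since $\Ext^1(\Omega^i,A)=\Ext^{i+2}(k,A)=0$ for $i<n$, dualizing the presentation identifies $\Ext^1(M,A(-t))$ with $\coker\alpha^\dagger=M$. This identification is the stated form. Finally, on $U$ the presentation is a locally free resolution of length one.
\QED

To prove the converse we work in the bounded derived category of graded $A$-modules. Every object has a \emph{minimal model}, that is, a bounded complex of free modules whose differential $\partial$ vanishes modulo $\mm$. Morphisms between such complexes are homotopy classes of chain maps, and a homotopy equivalence between them is an isomorphism of complexes.

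For a complex $P$ of free modules define $DP$ by $(DP)^j=(P^{-1-j})^\dagger$, with differential $\partial^\dagger$ and no signs. Then $DDP=P$, and $DP$ represents $\RHom(P,A(-t))[1]$. The Koszul complex shows that
\begin{equation}\label{Dk}
D\big(k(-a)[-i]\big)\cong k(a-1)[i-n-1].
\end{equation}
Thus $D$ exchanges the degrees $0$ and $1$.

If the cohomology of a complex $T$ lives in a single degree $a$, then $T$ is a direct sum of shifts of $k(-a)$. Indeed, truncation by degree gives quasi-isomorphisms $T\leftarrow T_{\ge a}\to T_{\ge a}/T_{\ge a+1}$, and the last complex is annihilated by $\mm$.

Call a complex $C$ \emph{positive} if $\HH^i(C)=0$ unless $0\le i<n$, and $\HH^i(C)$ lives in degree $1$ for $i>0$. With $M=\HH^0(C)$ and $h_i=\dim\HH^i(C)$, we then have a distinguished triangle
\begin{equation}\label{triangle}
M\longrightarrow C\longrightarrow T=\bigoplus_{i=1}^{n-1}k(-1)^{h_i}[-i]\longrightarrow M[1].
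\end{equation}

\begin{lem}\label{shape}
Let $P$ be the minimal model of a positive complex $C$. The part $P^0\to P^1\to\cdots$ of $P$ is the direct sum of a free module $L$ in position $0$ and, for each $i$, of $h_i$ copies of $\Lambda_i(-1)\to\dots\to\Lambda_0(-1)$. Hence
$$\ker(P^0\to P^1)=L\oplus\bigoplus_i\Omega^i(-1)^{h_i}$$
is standard. Moreover, $L\otimes k$ is the image of $M$ in $\HH^0(C\otimes^{\mathbf L}k)$.
\end{lem}

\Proof
Represent $T$ by the corresponding sum of Koszul complexes, and $C\to T$ by a chain map $\pi:P\to T$. The complex $M\otimes^{\mathbf L}k$ has no cohomology in positive positions. Tensoring \eqref{triangle} with $k$ therefore shows that $\pi_j\otimes k$ is bijective for $j\ge1$, and that
$$M\otimes k\to P^0\otimes k\to T^0\otimes k\to0$$
is exact. So $\pi_j$ is an isomorphism for $j\ge1$, and $\pi_0$ is a split surjection. Take $L=\ker\pi_0$.
\QED

The same proof works over any positively graded polynomial ring.

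Conversely, let $\alpha$ be as in Lemma \ref{coker}. Define $P^0\to P^1\to\cdots$ from $F$ as in Lemma \ref{shape}, and splice this complex with its dual through the map
$$(P^0)^\dagger\twoheadrightarrow F^\dagger\xrightarrow{\ \alpha\ }F\hookrightarrow P^0 .$$
Call the result $P(\alpha)$. By \eqref{koszul} and the exactness of the Koszul complex and of its dual, $P(\alpha)$ is positive, with $\HH^0=\coker\alpha$. We have $DP(\alpha)=P(\alpha)$. Since $\Omega^i\subset\mm\Lambda_i$, the complex $P(\alpha)$ is minimal exactly when $\alpha$ is.

Now let $P,P'$ be positive complexes of free modules such that $M=\HH^0(P)$ and $M'=\HH^0(P')$ are torsion. A chain map $\varphi:P(-m)\to DP'$ defines a pairing of degree $m$ between $M$ and $M'$ as follows. Given cycles $a\in P^0$ and $b\in P'^0$, write $\sigma b=\partial v$ with $0\ne\sigma\in A$ homogeneous, and put
$$\langle a,b\rangle_\varphi=\varphi_0(a)(v)/\sigma \bmod A.$$
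We may assume that also $\sigma a=\partial u$. Then
\begin{equation}\label{transpose}
\langle b,a\rangle_{D\varphi}=\frac{\varphi_{-1}(u)(\partial v)}{\sigma^2}=\frac{\varphi_0(\partial u)(v)}{\sigma^2}=\langle a,b\rangle_\varphi .
\end{equation}
The identity of $P(\alpha)$ defines the form of Lemma \ref{coker}.

\begin{lem}\label{lift}
For $m\ge0$, the map $\varphi\mapsto\langle\ ,\ \rangle_\varphi$ is a bijection from homotopy classes of chain maps $P(-m)\to DP'$ to pairings of degree $m$ between $M$ and $M'$.
\end{lem}

\Proof
We first show that $\Hom(P(-m),k[-j])=0$ for $j\ge1$. For $M(-m)$ in place of $P(-m)$, this group is a negative Ext. For the summands of $T(-m)$ it vanishes because the Koszul resolution of $k(-1-m)$ is generated in positive degrees. The claim follows from \eqref{triangle}.

Consider the dual triangle $DT'\to DP'\to DM'\to DT'[1]$. By \eqref{Dk}, $DT'$ is a sum of objects $k[-j]$ with $j\ge2$. Hence
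$$\Hom(P(-m),DP')\cong\Hom(P(-m),DM')=\Hom(M'(-m),DP).$$
The same argument, applied to $(M',P)$ in place of $(P,P')$, identifies the last group with
$$\Hom(M'(-m),DM)=\Hom(M(-m),DM').$$
The complex $DM'$ has no cohomology in negative positions. So this is the group of homomorphisms from $M(-m)$ to $\HH^0(DM')=\Ext^1(M',A(-t))$, that is, the group of pairings. The composite bijection is restriction along $M\to P$ and $M'\to P'$, and it sends $\varphi$ to $\langle\ ,\ \rangle_\varphi$.
\QED

\begin{prop}\label{exist}
Every admissible module $M$ with a form is isometric to $\coker\alpha$ for some standard $F$ and some minimal, symmetric and injective $\alpha:F^\dagger\to F$.

Suppose that $M=M_+\oplus M_-$, where the summands are orthogonal, respectively both isotropic. Then one can take $F=F_+\oplus F_-$, with $F_\pm$ standard and mapping onto $M_\pm$, and $\alpha$ block diagonal, respectively block antidiagonal.
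\end{prop}

\Proof
By local duality, $\HH^i(DM)_a$ is dual to $\HH^{n+1-i}_\mm(M)_{1-a}$. Hence $DM$ has cohomology only in positions $0,\dots,n-1$, and for $i>0$ the module $\HH^i(DM)$ lives in degrees $0$ and $1$. Represent $DM$ by a complex $N$ of modules in positions $\ge0$. The form identifies $M$ with $\HH^0(N)\subset N^0$. Define the subcomplex
$$C=M+N_{\ge1}\subset N ,$$
where the subscript denotes truncation by degree. Then $\HH^0(C)=M$ and $\HH^i(C)=\HH^i(N)_1$ for $i>0$, so $C$ is positive.

By Lemma \ref{lift} the form lifts to a unique morphism $\varepsilon:C\to DC$, and $D\varepsilon=\varepsilon$ by \eqref{transpose}. We claim that $\varepsilon$ is an isomorphism. The composite $C\to DC\to DM$ and the inclusion $C\subset N$ have the same restriction to $M$. So they coincide, by Lemma \ref{lift} applied to $C$ and $M$. Both the inclusion and the map $DC\to DM$ are isomorphisms on cohomology in all degrees other than $0$; for the second map this follows from \eqref{Dk} and \eqref{triangle}. The cone $W$ of $\varepsilon$ therefore has its cohomology in degree $0$, and is a sum of shifts of $k$. By \eqref{Dk}, $DW$ has its cohomology in degree $1$. But $D\varepsilon=\varepsilon$ gives $DW\cong W[-1]$. Hence $W=0$.

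Let $P$ be the minimal model of $C$, and represent $\varepsilon$ by a chain map $\varphi:P\to DP$. Replacing $\varphi$ by $(\varphi+D\varphi)/2$, we may assume that $D\varphi=\varphi$. By minimality $\varphi$ is an isomorphism of complexes. We have $\varphi_{-1}=\varphi_0^\dagger$, so $\varphi_0\partial=\partial^\dagger\varphi_0^\dagger$ is symmetric. Hence so is
$$\partial\circ(\varphi_{-1})^{-1}:(P^0)^\dagger\to P^0 .$$
This map takes values in $F=\ker(P^0\to P^1)$, which is standard by Lemma \ref{shape}. It vanishes on the image of $(P^1)^\dagger$, so by \eqref{koszul} it induces a symmetric map $\alpha:F^\dagger\to F$. The identity in positions $\ge0$ and $\varphi$ in positions $<0$ define an isomorphism from $P$ to the spliced complex $P(\alpha)$, which carries $\varphi$ to the identity. Thus $\alpha$ is minimal, its kernel is $\HH^{-1}(P)=0$, and its cokernel is $M$ with the given form.

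If $M$ decomposes as stated, then so do $N$ and $C$, and we choose $P=P_+\oplus P_-$. By Lemma \ref{lift}, the blocks of $\varphi$ which correspond to vanishing blocks of the form are homotopic to zero. We replace them by zero and proceed as before.
\QED

\begin{prop}\label{unique}
Let $\alpha,\alpha'$ be symmetric and injective maps on standard modules $F,F'$. Assume that both are minimal, or that $F=F'$. Then every isometry $\theta:\coker\alpha\to\coker\alpha'$ is induced by an isomorphism $g:F\to F'$ with $\alpha'=g\alpha g^\dagger$.
\end{prop}

\Proof
If an endomorphism $u$ of a graded free module is the identity modulo $\mm$, then $u-1$ is nilpotent. In this case the binomial series defines $u^{\pm1/2}$ as polynomials in $u$.

Suppose first that $\alpha,\alpha'$ are minimal, and put $P=P(\alpha)$, $P'=P(\alpha')$. These complexes are self-dual, so by Lemma \ref{lift} the morphisms between them correspond bijectively to the homomorphisms between their $\HH^0$. Thus $\theta$ lifts to a homotopy equivalence $\psi:P\to P'$, which is an isomorphism. Since $\theta$ is an isometry, $u=D\psi\circ\psi$ is homotopic to the identity. Hence $u\equiv1$ modulo $\mm$, and also $Du=u$. Then $\psi'=\psi u^{-1/2}$ still induces $\theta$ and satisfies $D\psi'\circ\psi'=1$. Its component in position $0$ restricts to the required $g$.

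In general, reduce the block $L^\dagger\to L$ of $\alpha$ modulo $\mm$. This gives a symmetric bilinear form on a graded vector space. Lift the decomposition of this space into its radical and a complement. We get $F=L_1\oplus F_2$, with $L_1$ free and $F_2$ standard, and
$$\alpha=\begin{pmatrix}\alpha_1&\mu^\dagger\\ \mu&\alpha_2\end{pmatrix}$$
with $\alpha_1$ invertible. So $\alpha$ is congruent to $\alpha_1\oplus(\alpha_2-\mu\alpha_1^{-1}\mu^\dagger)$, and the second summand is minimal.

Do the same for $\alpha'$. The minimal summands are congruent by a map inducing $\theta$. As $F=F'$, the free modules $L_1,L_1'$ have the same Hilbert series, and we may identify them. Non-degenerate symmetric forms of the same degree on a graded complex vector space are congruent, so we may assume $\alpha_1\equiv\alpha_1'$ modulo $\mm$. Then $v=(\alpha_1'\alpha_1^{-1})^{1/2}$ satisfies $v\alpha_1v^\dagger=v^2\alpha_1=\alpha_1'$.
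\QED

It remains to make $F$ depend on numerical data only. Put
$$\kappa_i(s)=\sum_{p=0}^i(-1)^{i-p}\binom{n+1}{p}s^{p+1}.$$

\begin{prop}\label{numerical}
For a good projection, the ring $R$ with its balanced form is isometric to the cokernel of a symmetric injective map $\alpha:F^\dagger\to F$, where
$$F=\bigoplus_{a=0}^{t-1}A(-a)^{b_a}\oplus\bigoplus_{i=1}^{n-1}\Omega^i(-1)^{h_i},\qquad h_i=h^{n-i}(\sO_X),\quad b_0=1,$$
and the $b_a$ depend only on the weights, on $H_R$ and on the $h_i$. If all weights are $1$, one can take
\begin{equation}\label{formula}
\begin{split}
\sum_ab_as^a={}&(1-s)^{n+1}\Big(H_R(s)+s\sum_{i=1}^{n-1}(-1)^ih_i\Big)\\
&-\sum_{i=1}^{n-1}h_i\big(\kappa_i(s)-s^{n+2}\kappa_{i-1}(1/s)\big).
\end{split}
\end{equation}
\end{prop}

\Proof
Start from the minimal $\alpha$ given by Lemma \ref{canring} and Proposition \ref{exist}. Its $h_i$ are as stated, by Lemma \ref{coker}. Let $c_a$ be the multiplicity of $A(-a)$ in $L$. Lemma \ref{shape} gives $c_a\le\dim R_a$. The modules $\Omega^i(-1)$ live in positive degrees, so $c_0=1$. By minimality the image of $L^\dagger$ lives in positive degrees, so $c_a=0$ for $a\ge t$ by injectivity. The identity $H_R=H_F-H_{F^\dagger}$ shows that the differences $\delta_a=c_a-c_{t-a}$ depend only on the numerical data.

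Without changing the cokernel or its form, we may add to $\alpha$ the block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on $A(-a)\oplus A(a-t)$, or, for even $t$, the block $(1)$ on $A(-t/2)$. Hence we can realize any multiplicities such that
\begin{equation}\label{pad}
b_a\ge c_a\quad\text{and}\quad b_a-b_{t-a}=\delta_a\qquad\text{for all }a.
\end{equation}
One choice is $b_a=\dim R_a$ and $b_{t-a}=b_a-\delta_a$ for $a\le t/2$. This proves the first assertion.

Now let all weights be $1$, so that $t=n+3$. Choose coordinates such that $R$ is finite over $A'=\C[y_0,\dots,y_n]$. Let $G$ be the minimal model over $A'$ of the complex $P=P(\alpha)$. Write $G_j(s)$ and $P_j(s)$ for the Hilbert series of $G^j\otimes_{A'} k$ and $P^j\otimes_A k$. By Lemma \ref{shape} over $A'$,
\begin{equation}\label{G}
\begin{split}
G_0&=b(s)+\sum_ih_i\binom{n+1}{i}s^{i+1},\\
G_j&=\sum_ih_i\binom{n+1}{i-j}s^{i-j+1}\qquad(j\ge1),
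\end{split}
\end{equation}
where $b(s)=\sum b_as^a$ is the Hilbert series of the image of $R$ in $\HH^0(P\otimes^{\mathbf L}_{A'}k)$. The map $R\to\HH^0(P\otimes^{\mathbf L}_Ak)$ factors through this image, so $c_a\le b_a\le\dim R_a$.

The local cohomology of $P$ is the same over $A$ and over $A'$. Local duality over the two rings therefore gives $\RHom_{A'}(P,A'(-n-2))\cong DP=P$. Hence
\begin{equation}\label{Gdual}
G_{-j}(s)=s^{n+2}G_j(1/s).
\end{equation}
Also $\sum(-1)^jG_j=(1-s)^{n+1}\big(H_R+s\sum(-1)^ih_i\big)$. Together with \eqref{G} and \eqref{Gdual}, this shows that $b(s)$ is given by \eqref{formula}.

Finally put $\tilde G_j=G_j+sG_{j+1}$. The sequences $(\tilde G_j)$ and $(P_j)$ have the same alternating sum. In both, the term of index $-1-j$ is obtained from the term of index $j$ by the operation $p(s)\mapsto s^tp(1/s)$. By Pascal's rule and Lemma \ref{shape}, $\tilde G_j=P_j$ for $j\ge1$, while $\tilde G_0-P_0=\sum(b_a-c_a)s^a$. It follows that $b_a-c_a=b_{t-a}-c_{t-a}$, which completes the verification of \eqref{pad}. Since $b_a=c_a$ for $a\le0$, we also get $b_0=1$ and $b_a=0$ for $a\ge t$.
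\QED

\section{The ring condition and the structure theorem}

In this section $F=Ae\oplus E$ is a standard module, where $e$ has degree $0$ and $E$ lives in positive degrees. We consider a symmetric map $\alpha:F^\dagger\to F$ with $\det\alpha=f^d$, where $f$ is irreducible and $d\ge1$, such that $\beta=f\alpha^{-1}$ maps $F$ into $F^\dagger$. Put $M=\coker\alpha$ and $B=A/(f)$, and let $\KK$ be the field of fractions of $B$.

Then $fM=0$, and by Lemma \ref{coker} the only associated prime of $M$ is $(f)$. The elementary divisors of $\alpha$ at this prime are $1$ or $f$. So $M$ is a torsion free $B$-module of rank $d$. Since $f^{-1}A/A\cong B$, Lemma \ref{coker} also says that $\beta$ induces a symmetric bilinear map
$$\beta:M\times M\to B$$
which is \emph{perfect}, that is, it identifies $M$ with $\Hom_B(M,B)$ up to a twist.

Let $Z:F(-m)\to F$ be such that $Z\alpha$ is symmetric. Then $Z\alpha=\alpha Z^\dagger$, so $Z$ acts on $M$, and $\beta(Za,b)=\beta(a,Zb)$. With $\beta_Z(a,b)=(\beta(Z^la,b))_{0\le l<d}\in B^d$, we have the following criterion.

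\begin{teo}\label{RC}
The following are equivalent.
\begin{itemize}
\item[(1)] $M$ has a structure of graded commutative $A$-algebra with unit $e$, such that $\beta$ is balanced and $Z$ acts as multiplication by an element $z$ whose powers $1,z,\dots,z^{d-1}$ are linearly independent over $B$.
\item[(R.C.)] The submodule $\beta_Z(e,F)\subset B^d$ has rank $d$, and contains $\beta_Z(a,b)$ for all $a,b\in F$.
\end{itemize}
The multiplication in {\rm(1)} is determined by $e$ and by the action of $Z$ on $M$.
\end{teo}

\Proof
The form $\beta$ is non-degenerate on $M_\KK=M\otimes_B\KK$. Hence $\beta_Z(e,F)$ has rank $d$ if and only if $e,Ze,\dots,Z^{d-1}e$ is a basis of $M_\KK$. This is part of both conditions, so we assume it. Then $\beta_Z(e,\cdot):M_\KK\to\KK^d$ is bijective.

As $e$ is a cyclic vector for $Z$, there is exactly one $\KK$-algebra structure on $M_\KK$ with unit $e$ in which $Z$ is multiplication by $Ze$. It is commutative, and every element acts by a polynomial in $Z$. These operators are self-adjoint, so $\beta$ is balanced on $M_\KK$. Therefore (1) holds exactly when $M$ is a graded subring of $M_\KK$.

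For $a,b\in M$ we have $\beta(Z^la,b)=\beta(Z^le,ab)$, that is,
$$\beta_Z(a,b)=\beta_Z(e,ab).$$
Thus $ab\in M$ if and only if $\beta_Z(a,b)\in\beta_Z(e,M)$. If so, and if $a,b$ are homogeneous, then $ab$ is the unique solution of a homogeneous linear system, and has degree $\deg a+\deg b$.
\QED

\begin{rmk}\label{classical}
By bilinearity, (R.C.) need only be tested on generators $a,b$ of $F$. Since $M$ has depth $\ge2$, it is the module of sections of its restriction to $U$. So (R.C.) may also be tested on the associated sheaves.

For $d=1$ the map $\beta$ is the adjugate of $\alpha$. Its values generate the ideal of submaximal minors of $\alpha$. The ideal $\beta(e,F)$, which contains $f$, is generated by the maximal minors of $\alpha$ with its first row deleted. Thus (R.C.) is the condition of Catanese and Schreyer [2002, Theorem 2.7].
\end{rmk}

\begin{lem}\label{geometric}
Assume that $M$ is a graded commutative $A$-algebra with unit $e$ and that $\beta$ is balanced. If $X=\Proj M$ is well formed and has canonical singularities, then $X$ is a canonical model, $M$ is its canonical ring, and $h^{n-i}(\sO_X)=h_i$.
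\end{lem}

\Proof
By Lemma \ref{coker}, $M$ is equidimensional of dimension $n+1$ and satisfies Serre's condition $S_2$. We have $\HH^0(\sO_X)=M_0=\C$, so the normal scheme $X$ is irreducible. Since the form is balanced, it gives an isomorphism of $M$-modules
$$M(1)\cong\Ext^1_A(M,A(1-t))=\omega_M .$$
Let $X^\circ$ be the set of smooth points of $X$ at which there is a unit of degree one. Its complement has codimension $\ge2$. On $X^\circ$ the sheaf $\sO(1)$ is invertible and $\sO(l)=\sO(1)^{\otimes l}$. The part of the punctured cone $\Spec M\setminus\{0\}$ over $X^\circ$ is a $\C^*$-torsor. Its relative canonical bundle is trivialized by an invariant form, so $\omega_M$ induces $\omega_{X^\circ}$ on $X^\circ$. Hence $\omega_{X^\circ}\cong\sO(1)$, and by $S_2$
$$M=\bigoplus_l\HH^0(X^\circ,\sO(l))\cong\bigoplus_l\HH^0(X,\sO(lK_X)).$$
For $l$ positive and sufficiently divisible, $\sO(l)$ is an ample line bundle on $X$. It agrees with $\sO(lK_X)$ on $X^\circ$, hence everywhere, so $K_X$ is ample. The last assertion follows by comparing Lemmas \ref{canring} and \ref{coker}.
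\QED

\begin{teo}\label{main}
A marked good projection of degree $d$ determines $\alpha:F^\dagger\to F$ and $Z:F(-m)\to F$, with $F=Ae\oplus E$ as in Proposition \ref{numerical}, such that $R=\coker\alpha$, $e$ maps to $1$, $Z$ induces multiplication by $z$, and
\begin{itemize}
\item[(i)] $\alpha$ and $Z\alpha$ are symmetric;
\item[(ii)] $\det\alpha=f^d$ with $f$ irreducible, and $f\alpha^{-1}$ has no poles;
\item[(iii)] $(\alpha,Z)$ satisfies {\rm(R.C.)};
\item[(iv)] for the ring structure of Theorem \ref{RC}, $\Proj(\coker\alpha)$ is well formed and has canonical singularities.
\end{itemize}
Conversely, let $E$ be any standard module living in positive degrees, and let $d,m\ge1$. Every pair on $F=Ae\oplus E$ satisfying {\rm(i)--(iv)} arises from a marked good projection of degree $d$ of a canonical model $X$, and $h^{n-i}(\sO_X)=h_i$.

Two such pairs on $F$ define isomorphic marked projections if and only if $\alpha'=g\alpha g^\dagger$ and $Z'=gZg^{-1}+\alpha'\eta$, with $g$ an automorphism of $F$ and $\eta:F(-m)\to F^\dagger$ symmetric.
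\end{teo}

\Proof
Take $\alpha$ from Proposition \ref{numerical}, and scale $e$ so that it maps to $1$. Since $fR=0$ and $R$ has rank $d$ over $B$, condition (ii) holds.

The pairing $\langle za,b\rangle$ is symmetric of degree $m$. By Lemma \ref{lift} it lifts to a chain map $\zeta:P(\alpha)(-m)\to DP(\alpha)=P(\alpha)$, which induces multiplication by $z$ on $R$. By \eqref{transpose} we may replace $\zeta$ by $(\zeta+D\zeta)/2$, so that $\zeta_{-1}=\zeta_0^\dagger$. Then $\zeta_0$ restricts to a map $Z:F(-m)\to F$ with $Z\alpha=\alpha Z^\dagger$. This gives (i), and Theorem \ref{RC} gives (iii). At a smooth point of $X$ a local generator of $\omega_X$ is a unit of degree one, so (iv) holds.

The converse follows from Theorem \ref{RC} and Lemma \ref{geometric}. The projection is good because $\coker\alpha$ is finite over $A$.

By Lemma \ref{canring}, an isomorphism of marked projections multiplies the form by a constant. So a scalar multiple of it is an isometry, and Proposition \ref{unique} lifts this isometry to some $g$ with $\alpha'=g\alpha g^\dagger$. The map $Z'-gZg^{-1}$ induces zero on $\coker\alpha'$, hence equals $\alpha'\eta$ for some $\eta$. By (i), $\alpha'\eta\alpha'$ is symmetric, and therefore so is $\eta$.

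Conversely, given $g$ and $\eta$, we have $ge=ce$ with $c\in\C^*$. Then $c^{-1}g$ induces an isomorphism of the cokernels which preserves $e$ and carries $Z$ to $Z'$. It is multiplicative by the last assertion of Theorem \ref{RC}.
\QED

\begin{rmk}
The theorem applies to every canonical model. For $y_0,\dots,y_n$ one may take any homogeneous system of parameters of $R$, and $y_{n+1}$ is then arbitrary.

To find a marking, choose $m$ prime to the weight of some non-zero $y_j$, and such that $|mK_X|$ is birational. The field generated by $\KK$ and $R_m$ contains $\C(X)$ and a non-zero homogeneous element of degree one, so it is the field of fractions of $R$. There are finitely many smaller intermediate fields, and each meets $R_m$ in a proper subspace. Hence a general $z\in R_m$ is a marking. The same argument over $\C(y_0,\dots,y_n)$ shows that $y_{n+1}$ can be chosen with $d=1$.
\end{rmk}

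\begin{rmk}\label{needZ}
Some datum besides $\alpha$ is needed when $d>1$. Let $X$ be a double cover of a smooth quadric $\{f=0\}\subset\PP^{n+1}$, branched along a smooth member of $|\sO(2n+2)|$. Then $R=B\oplus B(-n-1)$ and $\alpha=\left(\begin{smallmatrix}0&f\\f&0\end{smallmatrix}\right)$, whatever the branch divisor is.
\end{rmk}

\begin{rmk}
The absence of base points is forced by a description of this kind. Let $V\subset\HH^0(K_X)$ define a generically finite rational map onto $Y\subset\PP^{n+1}$, and let $X'$ be the normalization of $Y$ in $\C(X)$. If the algebra $\sO_{X'}$ is presented by a pair satisfying (i)--(iii), then $\omega_{X'}\cong\sO(1)$.

Take a smooth model $\nu:S\to X'$. Then $K_S\sim\nu^*\sO(1)+\Gamma$, where $\Gamma\ge0$ is the fixed part of $V$. Also $K_S=\nu^*K_{X'}+\Delta$ with $\Delta$ exceptional. Write $\Gamma-\Delta=\operatorname{div}(r)$. The divisor of $r$ on $X'$ is effective, so $r$ is constant and $\Delta=\Gamma\ge0$. Hence $X'$ is a canonical model. It follows that $X'=X$ and that $V$ generates $\omega_X$.
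\end{rmk}

\section{The case of degree two}

For $d=2$ the marking can be avoided. Let $F_+=Ae\oplus E_+$ and $F_-$ be standard modules, with $E_+$ and $F_-$ living in positive degrees. For a map $\gamma$ between modules of equal rank, $I(\gamma)$ denotes the ideal sheaf on $U$ of its submaximal minors. If the target of $\gamma$ is $F_+$, then $I_e(\gamma)$ denotes the ideal sheaf of the maximal minors of $\gamma$ with the row of $e$ deleted.

\begin{teo}\label{double}
A good projection of degree two determines data of one of the following types, with $f$ irreducible.
\begin{itemize}
\item[(a)] Symmetric maps $\alpha_\pm:F_\pm^\dagger\to F_\pm$, both of determinant $f$, such that
$$I(\alpha_+)+I(\alpha_-)=I_e(\alpha_+).$$
We put $\alpha=\alpha_+\oplus\alpha_-$.
\item[(b)] A map $\gamma:F_-^\dagger\to F_+$ of determinant $f$ with $I(\gamma)=I_e(\gamma)$, and a non-zero symmetric trilinear map $\tau$ from $\coker\gamma^\dagger$ to $B$, of degree $\deg f-t$. We put $\alpha=\left(\begin{smallmatrix}0&\gamma\\ \gamma^\dagger&0\end{smallmatrix}\right)$.
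\end{itemize}
Conversely, such data define a structure of graded commutative algebra on $\coker\alpha$, which is $R$ if the data come from a projection. If {\rm(iv)} holds, this algebra is a canonical ring, and the $y_j$ give a good projection of degree two.
\end{teo}

\Proof
The field of fractions of $R$ is a quadratic extension of $\KK$. Its non-trivial automorphism $\Phi$ preserves $R$, which is the integral closure of $B$. Being unique, $\Phi$ commutes with the $\C^*$-action, and so preserves the grading. Let $R_\pm$ be its eigenspaces, both of rank one over $B$.

By Lemma \ref{canring}, $\langle\Phi a,\Phi b\rangle=\pm\langle a,b\rangle$. For the sign $+$ the modules $R_\pm$ are orthogonal, and for the sign $-$ they are isotropic. Proposition \ref{exist} gives $\alpha$ of shape (a), respectively (b). The blocks have determinant $f$ because their cokernels are $B$-modules of rank one. Thus the blocks of $\beta$ are their adjugates, and the conditions on minors follow from $\beta(a,b)=\beta(e,ab)$, as in Remark \ref{classical}. In case (b) put $\tau(a,b,c)=\beta(ab,c)$ for $a,b,c\in R_-$. This is non-zero since $R$ is a domain.

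Conversely, let the data be given, and write $M=\coker\alpha=M_+\oplus M_-$. The class of $e$ is non-zero. Otherwise the condition on minors would make $\beta$ vanish on $M_+\times M$, whereas $\beta$ is perfect. Choose a homogeneous $u\ne0$ in $M_-$, so that $M_\KK=\KK e\oplus\KK u$. Make $M_\KK$ an algebra with unit $e$ by setting $u^2=\rho e$, where
$$\rho=\frac{\beta(u,u)}{\beta(e,e)}\ \text{ in case (a)},\qquad\rho=\frac{\tau(u,u,u)}{\beta(e,u)}\ \text{ in case (b)}.$$
The denominators are non-zero because $\beta$ is non-degenerate, and $\rho$ is homogeneous of degree $2\deg u$. For data coming from a projection, this is the original multiplication.

On the basis $e,u$ one checks that $\beta(a,b)=\beta(e,ab)$. Hence $\Theta(a,b,c)=\beta(ab,c)$ is symmetric, and $\beta$ is balanced. Since $\beta$ is perfect, $M$ is a subring as soon as $\Theta$ maps $M\times M\times M$ into $B$.

In case (a), $\Theta$ vanishes on triples with an odd number of entries in $M_-$. In any other triple we may assume that $a,b$ lie in the same summand. Locally on $U$, the condition on minors gives $x\in M_+$ with $\beta(e,x)=\beta(a,b)=\beta(e,ab)$. As $ab\in\KK e$, we get $ab=x$. So $ab\in M$, because $M$ has depth $\geq2$, and $\Theta(a,b,c)\in B$.

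In case (b), $\Theta$ vanishes on triples with an even number of entries in $M_-$, and equals $\tau$ on triples in $M_-$. In the remaining triples we may assume $a\in M_+$ and $b\in M_-$. The condition $I(\gamma)=I_e(\gamma)$ gives $ab\in M_-$ as before.

So $M$ is an algebra in both cases, and Lemma \ref{geometric} applies.
\QED

\begin{rmk}
Types (a) and (b) are the invariant and the anti-invariant case of Catanese and Schreyer [2002, \S3]. In type (a) the two symmetric maps determine $X$. The inclusion $I(\alpha_-)\subset I_e(\alpha_+)$ supplies both the action of $R_+$ on $R_-$ and the product $R_-\times R_-\to R_+$. If the cone over $Y$ is normal away from its vertex, this inclusion is vacuous, and one is in the situation of Catanese [1981]. In type (b), the form $\tau$ plays the role of the equation of the branch divisor, and for fixed $\gamma$ it varies in a vector space.
\end{rmk}

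\section{Irregular surfaces and threefolds}

Assume now that all weights are $1$ and that $y_0,\dots,y_{n+1}\in\HH^0(K_X)$ are linearly independent. Then $X$ is Gorenstein. We write $E$ as a vector bundle on $\PP^{n+1}$, and put $q=h^1(\sO_X)$.

\begin{cor}
For projections of any degree, Theorem \ref{main} holds with the following bundles.

For $n=2$,
$$E=\sO(-1)^{p_g-4}\oplus\sO(-2)^{K^2-2p_g-q+4}\oplus\sO(-3)^{p_g-3}\oplus\Omega^1(-1)^q .$$
If $p_g=4$ and $Y$ is not a quadric, one can take $E=\sO(-2)^{K^2-q-5}\oplus\Omega^1(-1)^q$.

For $n=3$, with $q_2=h^2(\sO_X)$,
\begin{align*}
E={}&\sO(-1)^{p_g-5}\oplus\sO(-2)^{b_2}\oplus\sO(-3)^{b_3}\oplus\sO(-4)^{p_g-4}\\
&\oplus\Omega^1(-1)^{q_2}\oplus\Omega^2(-1)^{q},
\end{align*}
where $b_2=\frac12K^3-p_g+3+3q-3q_2$ and $b_3=\frac12K^3-p_g+3-3q+q_2$.
\end{cor}

\Proof
The terms of \eqref{formula} involving the $h_i$ add up to a multiple of $s^3$. Hence
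$$b_1=p_g-n-1,\qquad b_2=\dim R_2-(n+1)p_g+\binom{n+1}{2}.$$
By Riemann--Roch, $\dim R_2$ equals $K^2+\chi(\sO_X)$ for $n=2$ and $\frac12K^3-3\chi(\sO_X)$ for $n=3$. The remaining $b_a$ follow from \eqref{G} and the symmetry \eqref{Gdual} of $G_0$. We get $b_{n+2}=1$ and $b_{n+1}=b_1$, and for $n=3$ also $b_3+6q=b_2+4q_2$.

The non-free summands of $F$ and $F^\dagger$ live in degrees $\ge3$. For the minimal $\alpha$, a summand $A(-n-2)$ of $F$ would therefore give a linear relation among the $y_j$. So $c_{n+2}=0$, and by \eqref{pad} we may remove one copy of $A(-1)\oplus A(-n-2)$. If $n=2$ and $p_g=4$, then $c_1=0$, and a summand $A(-3)$ of the minimal $F$ would give a quadric containing $Y$. If there is none, we may also remove $A(-2)\oplus A(-3)$.
\QED

For $p_g=4$ the second bundle is exactly \eqref{CS}. The first has rank $K^2+2q-3$, while \eqref{CS} has rank $K^2+2q+4p_g-21$.

As a three-dimensional example, let $X$ be the pull-back of a smooth theta divisor under an isogeny of degree two between Abelian fourfolds. Then $|K_X|$ is base point free, and $p_g=5$, $q=4$, $q_2=6$, $K^3=48$. The direct image of $\sO_X$ under the canonical map to $\PP^4$ is therefore the cokernel of a symmetric map $(\sO\oplus E)^*(-6)\to\sO\oplus E$ with
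$$E=\sO(-2)^{16}\oplus\sO(-3)^{16}\oplus\sO(-4)\oplus\Omega^1(-1)^6\oplus\Omega^2(-1)^4 .$$

\end{document}
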